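\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\bf Lines in finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Euclidean plane, $n$ points that are not all on one line span at least $n$ lines. Chen and Chv\'atal conjectured that the same is true in every finite metric space when lines are defined through betweenness.

We prove the conjecture up to a constant factor in every finite-dimensional normed space: a non-collinear set of $n$ points induces at least $c_dn$ lines, where $c_d>0$ depends only on the dimension $d$. For the $L_1$ and $L_\infty$ metrics, a linear bound was known in the plane, while in higher dimensions the best bound was $\Omega(n^{2/3})$. We also prove the exact conjecture for non-degenerate sets, for every norm and in every dimension.
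\end{abstract}

\section{Lines in metric and normed spaces}

A finite set of points in the Euclidean plane either lies on a line or spans at least as many lines as it has points. This is a special case of a theorem of de Bruijn and Erd\H{o}s~\cite{dBE}. The statement makes sense in any metric space $(X,\rho)$. Following Menger~\cite{Menger}, we say that $z$ is \emph{between} $a$ and $b$ if $\rho(a,z)+\rho(z,b)=\rho(a,b)$. Two distinct points $a,b$ \emph{induce} the \emph{line} $\ol{ab}$, the set of all $z\in X$ for which one of $a,b,z$ is between the remaining two. A line equal to $X$ is \emph{universal}, and $X$ is \emph{collinear} if it has such a line. Chen and Chv\'atal~\cite{CC} raised the following question.

\begin{center}
\emph{Does every non-collinear metric space on $n\ge2$ points\\ induce at least $n$ distinct lines?}
\end{center}

The survey~\cite{Chv} describes the history of the problem. For arbitrary metric spaces, Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS} obtained $\Omega(\sqrt n)$ lines, and Huang~\cite{Huang} improved this to $\Omega(n^{2/3})$.

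Normed spaces are the setting closest to the classical theorem. For a strictly convex norm the lines are the usual ones. For other norms, two lines can share many points, and one line can contain another. Kantor and Patk\'os~\cite{KP} studied the plane with the $L_1$ metric, which is isometric to the plane with the $L_\infty$ metric. They found $n$ lines when no two points have a common coordinate, and $n/37$ lines in general. Kantor~\cite{Kantor} raised the second bound to $\lceil n/2\rceil$. These proofs are planar. Already for $L_1$ and $L_\infty$ in $\mathbb R^3$, we know of no published bound better than Huang's.

We prove a linear bound for all norms in all dimensions.

\begin{theorem}\label{main}
Let $X$ be a non-collinear set of $n\ge2$ points in a real normed space of dimension $d$. Then $X$ induces at least $n/(400\cdot 9^d)$ lines. For the $L_1$ metric it induces at least $n/(400\cdot4^d)$ lines, and for the $L_\infty$ metric at least $n/(1600\,d^2)$ lines.
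\end{theorem}

Call $X$ \emph{non-degenerate} if, for all distinct $a,b\in X$, the unit ball has only one supporting hyperplane at $(b-a)/\|b-a\|$. Almost every $n$-tuple of points has this property. For $L_1$ it says that no two points have a common coordinate. For $L_\infty$ it says that each distance is attained in only one coordinate. For such sets we get the conjectured bound exactly.

\begin{theorem}\label{exact}
In any finite-dimensional real normed space, a non-degenerate, non-collinear set of $n\ge2$ points induces at least $n$ lines.
\end{theorem}

Here is the plan for Theorem~\ref{main}. Instead of exhibiting distinct lines, we estimate the dimension of a vector space. The main obstacle is that two points may be joined by several geodesics. The minimal pieces in which this happens will be called \emph{lenses}. We consider the span of the indicator vectors of $X$, of the lines, and of the interiors of the lenses. For each point $x$ that is not an end of a lens, M\"obius inversion produces a vector in this span that is nonzero at $x$ and is supported between $x$ and one other point. A constant fraction of these vectors form a triangular system. A weighted double count then shows that the lenses contribute only a constant multiple of the number of lines.

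Several ingredients are classical. The use of rank goes back to the algebraic proofs of Fisher's inequality, and the quadratic form in Section~\ref{sec:exact} is in the spirit of the Graham--Pollak theorem. The inclusion--exclusion in Section~\ref{sec:plain} resembles Cassaigne's count of bispecial factors of words. The double count in Section~\ref{sec:lenses} is modeled on the Motzkin--Conway proof of the de Bruijn--Erd\H{o}s theorem, and it uses Sinkhorn's symmetric scaling and the Caro--Wei inequality. We prove what we need of these.

From now on, $X$ is a non-collinear set of $n\ge2$ points in a $d$-dimensional normed space, $\rho(a,b)=\|b-a\|$, and $m$ is the number of lines. All points mentioned belong to $X$.

\section{Intervals, edges and lenses}\label{sec:def}

We write $[a_0a_1\dots a_r]$, and call the sequence \emph{geodesic}, if $\rho(a_0,a_r)=\sum_i\rho(a_{i-1},a_i)$. Repeated points are allowed. A geodesic sequence stays geodesic if we reverse it, delete terms, or insert between two consecutive terms a point that is between them. Its points are isometric to a subset of the real line. Put
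\[
I(a,b)=\{z:[azb]\},\qquad A(a,b)=\{z:[abz]\}.
\]
The set $I(a,b)$ is an \emph{interval}, and $I(a,b)\setminus\{a,b\}$ is its \emph{interior}. The line $\ol{ab}$ is the disjoint union of this interior, $A(a,b)$ and $A(b,a)$.

Each point $o$ defines a partial order on $X$: we put $z\le_o w$ if $[ozw]$. If $a\le_o b$, then $I(a,b)=\{z:a\le_o z\le_o b\}$, and on this set $\le_o$ agrees with $\le_a$ and with the reverse of $\le_b$. So comparability inside an interval is unambiguous. A \emph{cut point} of $I(a,b)$ is a point of $I(a,b)$ comparable with all its points. The cut points form a chain $K(a,b)$ containing $a$ and $b$. We write $K^\circ(a,b)=K(a,b)\setminus\{a,b\}$.

Suppose that $a\ne b$ and $K^\circ(a,b)=\emptyset$. If the interior of $I(a,b)$ is empty, then $\{a,b\}$ is an \emph{edge}, and $a,b$ are \emph{neighbors}. Otherwise $\{a,b\}$ is a \emph{lens} with \emph{ends} $a,b$, and its interior is that of $I(a,b)$. A point is \emph{plain} if it is not an end of any lens.

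\begin{lemma}\label{decomp}
For $a\ne b$, the set $I(a,b)\setminus K(a,b)$ is a disjoint union of interiors of lenses. If $a$ is plain, then $I(a,b)$ contains exactly one neighbor of $a$.
\end{lemma}

\begin{proof}
Let $a=c_0<_a\dots<_a c_r=b$ be the cut points. Every other point of $I(a,b)$ is interior to exactly one $I(c_{i-1},c_i)$. A cut point of $I(c_{i-1},c_i)$ is a cut point of $I(a,b)$, so each $\{c_{i-1},c_i\}$ is an edge or a lens. If $a$ is plain, then $c_1$ is a neighbor of $a$. Any neighbor of $a$ in $I(a,b)$ is comparable with $c_1$, and hence equal to it.
\end{proof}

The norm enters the proof of Theorem~\ref{main} only through the next lemma. Let $N(a,b)$ be the set of linear functionals $\varphi$ of norm at most $1$ with $\varphi(b-a)=\|b-a\|$. This is a nonempty convex set. For $a\ne b$, its dimension is one of $0,\dots,d-1$, and we call it the \emph{type} of $\{a,b\}$. Put $k=2d$ for the $L_\infty$ metric, $k=2^d$ for the $L_1$ metric, and $k=3^d$ otherwise. In all cases $k\ge2d$.

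\begin{lemma}\label{norm}
\begin{enumerate}[(a)]
\item We have $[a_0\dots a_r]$ if and only if $\bigcap_iN(a_{i-1},a_i)\ne\emptyset$. In that case the intersection equals $N(a_0,a_r)$.
\item If $[aceb]$, $c\ne e$, and $\{a,b\}$ and $\{c,e\}$ have the same type, then $N(a,b)=N(c,e)$.
\item There is a set $\Phi$ of at most $k$ functionals such that, for all $a,b$, the point $a$ is the unique minimizer on $I(a,b)$ of some $\varphi\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\|\varphi\|\le1$ we have $\varphi(a_r-a_0)=\sum_i\varphi(a_i-a_{i-1})\le\sum_i\rho(a_{i-1},a_i)$, with equality exactly when $\varphi$ lies in the intersection. This gives (a).

In (b), part (a) gives $N(a,b)\subseteq N(c,e)$, so the two sets have the same affine hull. The equation $\varphi(b-a)=\|b-a\|$ therefore holds on $N(c,e)$ as well.

In (c) we may assume that $a\neq b$. Every $\psi\in N(a,b)$ satisfies $\psi(z-a)=\|z-a\|$ for all $z\in I(a,b)$. So it is enough that $\Phi$ contain a functional at distance less than $1$ from $N(a,b)$. For $L_\infty$ and $L_1$, take the vertices of the dual unit ball. In general, take a maximal set of functionals of norm $1$ with pairwise distances at least $1$. The open balls of radius $1/2$ around them are disjoint and lie in a ball of radius $3/2$, so there are at most $3^d$ of them.
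\end{proof}

\section{For each plain point, there is a vector supported on an interval}\label{sec:plain}

Write $\one_S\in\mathbb R^X$ for the indicator vector of $S$, and $\one_x$ for $\one_{\{x\}}$. Let $W$ be the subspace spanned by $\one_X$, the indicators of all lines, and the indicators of the interiors of all lenses.

\begin{lemma}\label{vector}
For each plain point $x$ there are a point $y$ (possibly $y=x$) and a vector $v\in W$ such that $v(x)\ne0$ and $v$ vanishes outside $I(x,y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{decomp}, for all $a\ne b$ the space $W$ contains
\[
h(a,b)=\one_{A(b,a)}+\one_{K^\circ(a,b)}+\one_{A(a,b)}.
\]
Let $P$ be the set of neighbors of $x$. For $y\ne x$, put $E(y)=\{p\in P:[pxy]\}$ and $\kappa(y)=1-|E(y)|$. Also put $\kappa(x)=0$. Define vectors in $W$ by
\[
u_x=2\cdot\one_X-\sum_{p\in P}h(x,p),\qquad
u_y=h(x,y)-\sum_{p\in E(y)}h(p,y)\quad(y\ne x).
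\]
We claim that, for every $y$,
\begin{equation}\label{eq:u}
u_y=r_y+\sum_{z\ge_x y}\kappa(z)\one_z,
\end{equation}
where
\[
r_x=(2-|P|)\one_x,\qquad
r_y=\one_x+\one_{K^\circ(x,y)}-\sum_{p\in E(y)}\one_{K^\circ(p,y)}\quad(y\ne x).
\]

Since $x$ is plain, the sets $A(x,p)$ with $p\in P$ partition $X\setminus\{x\}$. A point $z\ne x$ lies in $|E(z)|$ of the sets $A(p,x)$, and $x$ lies in all of them. This proves \eqref{eq:u} for $y=x$.

Now let $y\ne x$. For $z\ne x$ and $p\in P$, the conditions $p\in E(y)$ and $[zpy]$ together are equivalent to $[zpxy]$. This holds exactly when $[zxy]$ and $p$ is the unique neighbor of $x$ in $I(x,z)$. Hence
\[
\one_{A(y,x)}-\sum_{p\in E(y)}\one_{A(y,p)}=\one_x.
\]
Similarly, $p\in E(y)$ and $[pyz]$ together are equivalent to $[pxyz]$, that is, to $z\ge_x y$ and $p\in E(z)$. Hence
\[
\one_{A(x,y)}-\sum_{p\in E(y)}\one_{A(p,y)}=\sum_{z\ge_x y}\kappa(z)\one_z,
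\]
and \eqref{eq:u} follows.

Let $\mu$ be the M\"obius function of $(X,\le_x)$. Thus, for $y\le_x z$, the sum $\sum_{y\le_x w\le_x z}\mu(y,w)$ is $1$ if $z=y$ and $0$ otherwise. Put
\[
v_y=\sum_{w\ge_x y}\mu(y,w)u_w=\kappa(y)\one_y+\sum_{w\ge_x y}\mu(y,w)r_w .
\]
We show that $v_y$ vanishes outside $I(x,y)$. If $c\in K^\circ(y,w)$, then $\mu(y,\cdot)$ sums to zero over $I(y,c)$, and induction gives $\mu(y,z)=0$ whenever $c<_x z\le_x w$. So only those $w$ with $K^\circ(y,w)=\emptyset$ contribute. Take such a $w\neq x$, a point $p\in E(w)\cup\{x\}$, and $c\in K^\circ(p,w)$. We have $[pxyw]$, and $c$ is comparable with $x$ and $y$ in $I(p,w)$. So $c$ lies in $I(p,x)=\{p,x\}$, in $I(x,y)$, or in $I(y,w)$. In the last case it is a cut point of $I(y,w)$, and so equals $y$ or $w$. As $c\ne p,w$, we get $c\in I(x,y)$ in every case. Thus $r_w$, and therefore $v_y$, is supported on $I(x,y)$.

It remains to find $y$ with $v_y(x)\ne0$. Suppose there is none. M\"obius inversion gives $u_y=\sum_{w\ge_x y}v_w$, so $u_y(x)=0$ for every $y$. For $y=x$, this says that $x$ has exactly two neighbors $p,q$. For $y\ne x$, it implies that $E(y)\ne\emptyset$. Every $y\ne x$ satisfies $[xpy]$ or $[xqy]$. In the second case $q\notin E(y)$, so $[pxy]$. Hence $\ol{xp}=X$, a contradiction.
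\end{proof}

\section{What happens when two pairs induce the same line?}

The first half of the next lemma rests on Menger's description of four points all of whose triples are collinear. The same classification is used in~\cite{ACHKS,Huang}.

\begin{lemma}\label{four}
Let $\{a,b\}$ and $\{c,e\}$ have the same type and induce the same line $L$. Suppose that $I(a,b)$ has nonempty interior and $I(a,b)\ne L$. Then $a,b,c,e$ can be arranged into a geodesic sequence. Moreover, if a point of one pair lies in the interval of the other pair, then it is a cut point of that interval.
\end{lemma}

\begin{proof}
Among any three of the points, one is between the other two. So for the first statement we may assume that the four points are distinct. Let $p,r$ be two of them at maximum distance, and let $q,s$ be the others. Then $[pqr]$ and $[psr]$. If $q$ and $s$ are comparable in $I(p,r)$, we are done. Otherwise $[qps]$ and $[qrs]$. Then any three consecutive points of the cyclic order $p,q,r,s$ form a geodesic sequence, and these four equations imply that opposite sides of the cycle have equal lengths. We rule this out.

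Suppose that $a,b$ are opposite in the cycle. Take $w\in L\setminus I(a,b)$, say with $[abw]$. Then $[cbw]$, $[ebw]$ and $[cbe]$, and none of $c,e,w$ equals $b$. So the distances among $c,e,w$ satisfy strict triangle inequalities, contrary to $w\in\ol{ce}$.

Otherwise we may assume that the cyclic order is $a,b,c,e$. Put $t=\rho(b,c)=\rho(a,e)>0$, and take $w$ in the interior of $I(a,b)$. Then $\rho(w,c)=\rho(w,b)+t$ and $\rho(w,e)=\rho(w,a)+t$. The sum of these distances exceeds $\rho(a,b)=\rho(c,e)$, and their difference is smaller than $\rho(c,e)$ in absolute value. Again $w\notin\ol{ce}$, a contradiction.

The proof of the second statement treats the two pairs symmetrically, so suppose that $c$ is interior to $I(a,b)$. After exchanging $a$ and $b$ if necessary, we have either $[aceb]$, or $[acbe]$ with $e\ne b$. Let $q\in I(a,b)$. Since $q\in\ol{ce}$, there are three possibilities.
\begin{itemize}
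\item $[cqe]$. Then $[acqe]$, so $c\le_a q$.
\item $[qce]$. If $[acbe]$, then inserting $b$ gives $[qcb]$. If $[aceb]$, then $N(c,e)=N(a,b)\subseteq N(c,b)$, and Lemma~\ref{norm}(a) again gives $[qcb]$. Hence $[aqcb]$, so $q\le_a c$.
\item $[ceq]$. If $[acbe]$, we get both $[beq]$ and $[qbe]$, which is impossible for $e\ne b$. If $[aceb]$, then $N(c,e)=N(a,b)\subseteq N(a,c)$, so $[aceq]$ and $c\le_a q$.
\end{itemize}
Thus $c$ is comparable with every point of $I(a,b)$.
\end{proof}

\section{A few lenses account for all of them}\label{sec:lenses}

Let $\cD_1$ be a family of lenses whose interiors form a basis for the span of all interiors of lenses, viewed as indicator vectors. Let $\cD_2$ be a minimal family of lenses whose ends include all points that are not plain. By minimality, each member of $\cD_2$ has an end that belongs to no other member. We fix one and call it the \emph{private end}. Put $\cD=\cD_1\cup\cD_2$. The goal of this section is to bound $|\cD|$ in terms of $m$.

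A lens is \emph{ahead of} $a$ if its ends can be named $x,y$ so that $x<_a y$. Two points are \emph{$a$-twins} if they are comparable with exactly the same points in $\le_a$, where each point counts as comparable with itself. This is an equivalence relation, and its classes are chains.

\begin{lemma}\label{marks}
Fix a point $a$. For each lens $D=\{x,y\}\in\cD$ ahead of $a$ we can choose a point $z_a(D)\in I(x,y)$ so that each class of $a$-twins contains $z_a(D)$ for at most five lenses $D$.
\end{lemma}

\begin{proof}
We drop the subscript $a$ from the order. First we show that the interior of a lens $\{x,y\}$ with $x<y$ is a union of twin classes. Let $z$ be an interior point and $z'$ a twin of $z$. Then $z'$ is comparable with $x$ and $y$. Since $z$ is not a cut point, $z'$ is incomparable with some point of $I(x,y)$. This forces $x<z'<y$.

Consequently, the incidence matrix between the interiors of the lenses of $\cD_1$ ahead of $a$ and the twin classes has independent rows. A nonzero term in a nonzero maximal minor assigns distinct classes to these lenses, each class lying in the interior of its lens. We choose $z_a(D)$ in the class assigned to $D$.

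Next consider the lenses $D=\{x,y\}\in\cD_2\setminus\cD_1$ with $x<y$ and private end $x$. If $x$ is the largest point of its class, put $z_a(D)=x$. This rule uses each class at most once.

Otherwise $x$ has a twin $x^+>x$, and we let $z_a(D)$ be a point $z\in I(x,y)$ that covers $x$. Then $z$ is an interior point. The point $x^+$ is comparable with all of $I(x,y)$, so it is not interior, and therefore $x^+\ge y$. Suppose that the same rule gives a twin $z'$ of $z$ to a lens with private end $x'$. Then $x<z'<y\le x^+$, so $x'<x^+$, and hence $x'$ is comparable with $x$. Since $z'$ covers $x'$, we cannot have $x'<x$. By symmetry we cannot have $x<x'$. So $x=x'$ and the lenses coincide. This rule also uses each class at most once.

When the private end is $y$, we apply the same two rules with the order reversed. Altogether each class is used at most five times.
\end{proof}

\begin{lemma}\label{few}
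$|\cD|\le168\,km$.
\end{lemma}

\begin{proof}
Say that two lenses are \emph{in series}, written $D\sim D'$, if we can write $D=\{a,b\}$ and $D'=\{x,y\}$ with $[abxy]$. This relation is symmetric, and no lens is in series with itself. We will distribute a total weight of at least $|\cD|/2$ among the lines, and then show that no line receives more than $84k$.

\medskip\noindent\emph{Weights.}
Consider the function
\[
\sum_{D}\log\alpha(D)-\frac12\sum_D\alpha(D)^2-\sum_{\{D,D'\}:\,D\sim D'}\alpha(D)\alpha(D')
\]
of $\alpha\in(0,\infty)^{\cD}$. It tends to $-\infty$ at the boundary and at infinity, so it has a maximum. At the maximum,
\begin{equation}\label{eq:alpha}
\alpha(D)\Big(\alpha(D)+\sum_{D'\sim D}\alpha(D')\Big)=1\qquad\text{for all }D\in\cD.
\end{equation}
For $S\subseteq\cD$, write $\alpha(S)=\sum_{D\in S}\alpha(D)$.

\medskip\noindent\emph{Flags.}
A \emph{flag} will have an origin $a$, a target $z\neq a$, a nonempty set $S\subseteq\cD$ and a number $\beta$. It gives weight $\beta\alpha(S)$ to the line $\ol{az}$. There are two kinds of flags.

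Each lens $D=\{a,b\}\in\cD$, with its ends named arbitrarily, gives one flag with origin $a$, target $b$, $S=\{D\}$ and $\beta=\alpha(D)$.

For each unordered pair of lenses of $\cD$ in series, choose names $D=\{a,b\}$ and $D'=\{x,y\}$ so that $\alpha(D)\ge\alpha(D')$ and $[abxy]$. Put $D$ into a set $S(a,D')$. Each nonempty $S(a,D')$ gives one flag with origin $a$, target $z_a(D')$, $S=S(a,D')$ and $\beta=\alpha(D')$.

By \eqref{eq:alpha}, the total weight is
\[
\sum_D\alpha(D)^2+\sum_{\{D,D'\}:\,D\sim D'}\alpha(D)\alpha(D')\ge\frac{|\cD|}2 .
\]
The flags have the following properties.
\begin{enumerate}[(F1)]
\item Every lens in $S$ has the form $\{a,b\}$ with $b\in I(a,z)$. In particular, $I(a,z)$ has nonempty interior.
\item We have $\beta\le\alpha(D)$ for all $D\in S$, and $\beta\alpha(S)\le1$.
\item At most six flags have a given origin $a$ and a target in a given class of $a$-twins.
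\end{enumerate}
The first two follow from the construction and \eqref{eq:alpha}. For (F3), Lemma~\ref{marks} allows five flags of the second kind. There is at most one of the first kind, since for twins $b<_a b'$ the point $b$ is a cut point of $I(a,b')$.

\medskip\noindent\emph{The flags on one line.}
Fix a line $L$. If a flag has $I(a,z)=L$, then $a$ is the unique minimizer on $L$ of a member of $\Phi$, and $z$ is the unique point of $L$ farthest from $a$. By (F2) and (F3), such flags give $L$ weight at most $6k$.

Now fix a type, and consider the flags for which $\{a,z\}$ has this type, $\ol{az}=L$, and $I(a,z)\ne L$. Form a graph $G$ on these flags. Two flags with sets $S,S'$ are adjacent if every lens of $S$ is in series with every lens of $S'$. We claim that an independent set in $G$ has at most $12$ flags.

Take two flags of $G$, with origins $a,a'$, targets $z,z'$ and sets $S,S'$. By Lemma~\ref{four} we may regard $a,z,a',z'$ as points of the real line. Let $c$ be the first of these points after $a$ in the direction of $z$. Define $c'$ from $a',z'$ in the same way. By the same lemma, $c\in K(a,z)$ and $c'\in K(a',z')$. If $\{a,b\}\in S$, then $b$ is comparable with $c$. We cannot have $c<_a b$, because $K^\circ(a,b)=\emptyset$. So $b\in I(a,c)$. Likewise $b'\in I(a',c')$ for every $\{a',b'\}\in S'$.

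If the real segments $ac$ and $a'c'$ are different, then their interiors are disjoint. Inserting $b$ and $b'$ into the geodesic sequence shows that the two flags are adjacent. So for non-adjacent flags the segments coincide, and one of two things happens.
\begin{enumerate}[(i)]
\item $a=a'$, and $z,z'$ are comparable in $\le_a$. By Lemma~\ref{norm}, $N(a,z)=N(a,z')$, and hence $A(z,a)=A(z',a)$. The points comparable with $z$ in $\le_a$ are $a$ and the points of $L\setminus A(z,a)$, and similarly for $z'$. So $z$ and $z'$ are $a$-twins.
\item $a\ne a'$, $a'\in K(a,z)$ and $a\in K(a',z')$.
\end{enumerate}
Three flags with distinct origins $a_1,a_2,a_3$ cannot pairwise satisfy (ii). Indeed, $a_2$ and $a_3$ would be comparable in $\le_{a_1}$, say $[a_1a_2a_3]$, and then $a_1$ and $a_3$ could not be comparable in $\le_{a_2}$. So an independent set has at most two origins. By (i) and (F3), it has at most six flags with each origin. This proves the claim.

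\medskip\noindent\emph{The weight on one line.}
For a flag $F$ of $G$, with data $S_F$ and $\beta_F$, let $T_F$ be the sum of $\alpha(S_{F'})$ over $F'=F$ and all $F'$ adjacent to $F$. Flags whose sets share a lens are non-adjacent, so each lens belongs to at most $12$ of the sets $S_{F'}$. Pick $D\in S_F$. By (F2) and \eqref{eq:alpha},
\[
\beta_FT_F\le1+12\,\alpha(D)\sum_{D'\sim D}\alpha(D')\le13 .
\]
Give the flags of $G$ independent exponential random times, with rates $\alpha(S_F)$. The flag $F$ comes before all flags adjacent to it with probability $\alpha(S_F)/T_F$. The flags that do so form an independent set, so $\sum_F\alpha(S_F)/T_F\le12$. Therefore
\[
\sum_F\beta_F\,\alpha(S_F)\le13\sum_F\frac{\alpha(S_F)}{T_F}\le156 .
\]
There are $d$ types, so $L$ receives weight at most $156d+6k\le84k$. Summing over all lines gives $|\cD|/2\le84km$.
\end{proof}

\section{Counting dimensions---the number of lines is linear}

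\begin{proof}[Proof of Theorem~\ref{main}]
For each plain point $x$, take a point $y$ and a vector $v^x\in W$ as in Lemma~\ref{vector}. By Lemma~\ref{norm}(c), we can assign to $x$ a functional $\varphi\in\Phi$ whose unique minimizer on $I(x,y)$ is $x$. Then $v^x(x)\ne0$, and $v^x(x')=0$ whenever $x'\ne x$ and $\varphi(x')\le\varphi(x)$. So the vectors of the points that are assigned the same $\varphi$ form a triangular system, and they are linearly independent. Hence there are at most $k\dim W$ plain points.

By the choice of $\cD$, we have $\dim W\le m+1+|\cD|$, and at most $2|\cD|$ points are not plain. Using Lemma~\ref{few} and $k\ge2$, we get
\[
n\le k(m+1+|\cD|)+2|\cD|\le2km+2k|\cD|\le337\,k^2m .
\]
The three values of $k$ give the three bounds.
\end{proof}

\section{Non-degenerate sets induce $n$ lines}\label{sec:exact}

In a finite poset, the \emph{line} of a pair $a<b$ is the set $\ol{ab}$ of points comparable with both $a$ and $b$. Such lines were studied by Aboulker, Lagarde, Malec, Methuku and Tompkins~\cite{ALMMT}. Unlike them, we assign no line to an incomparable pair. Lines of covering pairs whose lower point has a second cover, which appear below, also play a central role in~\cite{KP}.

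For a poset $P$ and $f\in\mathbb R^P$, put
\[
Q_P(f)=\sum_xf(x)^2+2\sum_{x<y}f(x)f(y).
\]

\begin{lemma}\label{poset}
Let $P$ be a poset with $\ell$ lines, in which every point is comparable with some other point. Then $Q_P\le0$ on a subspace of $\mathbb R^P$ of codimension at most $\ell$.
\end{lemma}

\begin{proof}
Put $g(x)=\sum_{y\ge x}f(y)$ and $g^+(x)=\sum_{y>x}f(y)$. Then
\[
Q_P(f)=\sum_yg(y)^2-\sum_xg^+(x)^2 .
\]
We impose at most one linear equation per line, so that each $g(y)$ either vanishes or equals some $g^+(x)$, with distinct $x$ for distinct $y$. This will prove the lemma. By a \emph{cover} we always mean an upper cover.

If $y$ is the only cover of some $x$, then $g(y)=g^+(x)$ and no equation is needed. Let $B$ be the set of all other non-minimal points. For $w\in B$, choose a point $x(w)$ covered by $w$. Then $x(w)$ has a second cover, which is not in $\ol{x(w)w}$. We impose $g(w)=0$ and charge this equation to $\ol{x(w)w}$.

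Suppose that $y<z$ and $\ol{yz}=\ol{x(w)w}$ with $w\in B$. Then the four points are pairwise comparable, and
\begin{equation}\label{eq:w}
w\le z .
\end{equation}
Otherwise $z\le x(w)$, and the second cover of $x(w)$ would lie in $\ol{yz}$. It follows from \eqref{eq:w} that distinct points of $B$ are charged to distinct lines.

Now let $y$ be minimal. If some line $\ol{yz}$ was not charged by a point of $B$, impose $g(y)=0$ and charge that line. It contains no other minimal point, so it is charged only once.

Otherwise, for every $z>y$ there is $w\in B$ with $\ol{yz}=\ol{x(w)w}$, and \eqref{eq:w} gives $y\le x(w)<w\le z$. In particular, every cover $z$ of $y$ belongs to $B$ and has $x(z)=y$. Moreover, no two covers $p,p'$ of $y$ have a common upper bound. To see this, let $z$ be a minimal one, and take the corresponding $w$. Both $x(w)$ and $w$ are comparable with $p$ and $p'$. If $x(w)>y$, then $x(w)$ is a common upper bound smaller than $z$. If $x(w)=y$, then $w$ is a cover of $y$, so $p=w=p'$. Both cases are impossible.

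Hence $g^+(y)$ is the sum of $g(z)$ over the covers $z$ of $y$. Pick one cover $z_0$, and replace the equation $g(z_0)=0$ by $g(y)=0$. The equations of the other covers then give $g(z_0)=g^+(y)$. The term $g^+(y)$ has not been used before, because $y=x(z_0)$ has at least two covers. Replacements made for different $y$ do not interfere, since the points $z$ involved satisfy $x(z)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Non-degeneracy means that $N(a,b)$ is a single functional whenever $a\ne b$. For a functional $\varphi$, put $a<_\varphi b$ if $a\ne b$ and $N(a,b)=\{\varphi\}$. By Lemma~\ref{norm}(a), this is a partial order, and three distinct points satisfy $[abc]$ exactly when $a<_\varphi b<_\varphi c$ for some $\varphi$. The orders for $\varphi$ and $-\varphi$ are reverses of each other. Keep one of each such pair, and delete from it the points comparable with no other point. We obtain posets $P_1,\dots,P_s$ on subsets of $X$, and every two distinct points are comparable in exactly one of them.

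The metric line $\ol{ab}$ is the line of $a,b$ in that poset. Different posets have no line in common: if $\ol{ab}=\ol{ce}$, with the names chosen so that $c\ne a$, then $a$ and $c$ are comparable both in the poset of $\{a,b\}$ and in the poset of $\{c,e\}$. So the numbers of lines of the posets add up to $m$.

Let $\sigma(x)\ge1$ be the number of posets containing $x$. For $f\in\mathbb R^X$,
\[
\sum_iQ_{P_i}(f|_{P_i})=\Big(\sum_xf(x)\Big)^2+\sum_x(\sigma(x)-1)f(x)^2 .
\]
If two distinct points had $\sigma=1$, they would be comparable with all of $X$ in one and the same poset, and would induce a universal line. So at most one point has $\sigma=1$, and the right-hand side is positive definite. By Lemma~\ref{poset}, the left-hand side is nonpositive on a subspace of codimension at most $m$. This subspace must be $\{0\}$, and so $m\ge n$.
\end{proof}

\section{General metric spaces and the $L_\infty$ metric}

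The map $x\mapsto(\rho(x,y))_{y\in X}$ embeds any $n$-point metric space isometrically into $\mathbb R^n$ with the $L_\infty$ metric. Call the least dimension in which such an embedding exists the \emph{$L_\infty$-dimension} of the space. Theorem~\ref{main} then gives a bound for every finite metric space.

\begin{theorem}
A non-collinear metric space with $n\ge2$ points and $L_\infty$-dimension $d$ induces at least $n/(1600\,d^2)$ lines.
\end{theorem}

This improves on the bound of~\cite{Huang} when $d=o(n^{1/6})$, and it gives $n^{1-o(1)}$ lines when $d=n^{o(1)}$. It does not settle the Chen--Chv\'atal question, because $d$ can be of order $n$. By Theorem~\ref{exact}, a counterexample would have to be degenerate in every isometric embedding into a finite-dimensional normed space.

\end{document}
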